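# Resonant Temperature-Dependent Shifts of the $m=0$ Modes of a Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** By following fast thermal atoms through the condensate, we obtain closed expressions for the shifts and widths of $m=0$ modes that lie near a resonance of the thermal cloud. No trial function is used, and the cloud is fully dynamical. The results are asymptotically exact for a weakly interacting collisionless gas at temperatures far above the chemical potential. The self-energy is singular at the resonance, and the usual law linear in $T$ can fail. In a cylinder the breathing line splits by an amount proportional to $T^{3/4}$, and in a harmonic trap of aspect ratio $\sqrt{3/2}$ the upper mode rises as $T^{4/5}$. Shifts and widths are also found for two-dimensional and cigar-shaped traps.

---

The shape oscillations of a trapped condensate can be timed very accurately, so their temperature dependence is a sharp test of many-body theory. Sizable thermal shifts were measured at JILA [1] and at MIT [2]. The radial breathing mode of an elongated condensate, studied at ENS [3], behaves differently. Its frequency hardly depends on temperature, and its quality factor reaches 2000.

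At zero temperature the modes follow from the Gross-Pitaevskii (GP) equation

$$i\hbar\,\partial_t\psi=\Big(-\frac{\hbar^2\nabla^2}{2M}+U+g|\psi|^2\Big)\psi ,\qquad g=\frac{4\pi\hbar^2a}{M}. \tag{1}$$

In the Thomas-Fermi limit the two usual $m=0$ modes are dilations of the cloud [4,5]. Without axial confinement, the radial dilation has exactly twice the trap frequency at any interaction strength [5,6].

Shi and Zheng [7] obtained analytical frequencies at finite temperature from a Gaussian condensate moving in a static thermal cloud. For $a>0$ their three-dimensional shifts are negative and proportional to $T^{1/2}$, and there is no damping. The systematic second-order theory [8–11] includes the motion of the cloud. Let $n_0$ be the condensate density and $\mu=gn_0(0)$. For $kT\gg\mu$ this theory gives relative shifts and widths of first order in

$$\sigma=\frac{kT}{\mu}\,[n_0(0)a^3]^{1/2}. \tag{2}$$

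For the lowest modes the coefficients have been computed numerically. The JILA data have been reproduced by numerical second-order calculations [12] and by kinetic simulations [13].

Resonances between the condensate and the cloud have long been recognized as important [14], and the radial breathing mode is the extreme case. Jackson and Zaremba [15] showed by simulation that the small damping at ENS results from the two components oscillating together. Guilleumas and Pitaevskii [16] computed the golden-rule damping in a cylinder with the cloud at rest. They found a very small rate, below that of the corresponding simulation, and left the discrepancy as an open problem.

In this paper we solve the resonant problem analytically for small $\sigma$. Near a resonance the self-energy is dominated by atoms with energies far above $\mu$. These cross the condensate on straight lines, so their contribution can be integrated exactly. The frequency equation resembles that of an atom at a photonic band edge [17]. To our knowledge, the singularities derived here and the resulting temperature laws are new.

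Consider bosons with $a>0$ in the potential

$$U=\tfrac12M\omega^2(\rho^2+\lambda^2z^2). \tag{3}$$

We treat a two-dimensional gas, an infinite cylinder ($\lambda=0$, with extensive quantities taken per unit length), and a three-dimensional trap. In two dimensions $g$ is the planar coupling and $\sigma=(Mg/\hbar^2)kT/\mu$. We let $g\to0$ at fixed $T/T_c$ and fixed condensate profile, with $\mu\gtrsim\hbar\omega$. Then $\sigma\to0$, while $kT/\mu$ grows as $\sigma^{-1}$, $\sigma^{-2/3}$ and $\sigma^{-1/2}$ in the three geometries. Powers of $T$ are quoted at fixed $n_0$.

An atom in the bare trap responds resonantly to an $m=0$ perturbation, even in $z$, at the frequencies $\Omega=2(p+q\lambda)\omega$ with integers $p$ and $q$. Take an isolated GP mode of frequency $\omega_0=\Omega+\Delta_0$, with $|\Delta_0|\ll\omega$. If only the condensate is excited at $t=0$, the mode amplitude is $A(t)e^{-i\Omega t}$, where

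$$A(t)=\frac{i}{2\pi}\int\frac{e^{-i\Delta t}\,d\Delta}{\Delta-\Delta_0-\Sigma(\Delta)} \tag{4}$$

and $\Sigma$ is the second-order self-energy. The contour lies at ${\rm Im}\,\Delta>0$. We take all limits there and continue the results analytically afterwards.

For a quasiparticle of energy $E\gg\mu$, the hole component is smaller than the particle component by $\mu/E$. It is therefore an atom moving in $U+V$, with $V=2gn_0$. The Landau vertex of Refs. [8,9] reduces to the matrix element of $W=2g\,\delta n$, where $\delta n$ is the transition density of one quantum of the mode. Let $W_i$ be the matrix element of the near-resonant transition out of state $i$, and let $\Omega+\delta_i$ be its frequency. The Bose occupations $f$ of the two states differ by $-\hbar\Omega f'(E_i)$, so these transitions contribute

$$\Sigma_r(\Delta)=\frac{\Omega}{\hbar}\sum_i\,[-f'(E_i)]\,\frac{|W_i|^2}{\Delta-\delta_i}. \tag{5}$$

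The remainder $\Sigma-\Sigma_r$ contains the static mean field, Beliaev processes, nonresonant transitions and the quasiparticles with $E\lesssim\mu$. It has the usual size $\sigma\omega$ [9,10]. As in any golden-rule calculation, we assume that the slow quasiparticles have no singularity of their own at $\Omega$, so that their contribution is continuous there.

Higher orders give the quasiparticles their own widths and shifts. These are of order $\sigma\mu/\hbar$ at $E\sim\mu$ and smaller for fast atoms [9,10], so they drop out of (5) in our limit. Mixing with nonresonant condensate modes adds terms of order $\Sigma^2/\omega$, which are also negligible.

We first evaluate (5) without axial confinement, for $\Omega=2\omega$. An atom with radial action $J_r$ and angular momentum $L$ has transverse energy $E_\perp=\omega(2J_r+|L|)\equiv Mv^2/2$. A fast atom that meets the condensate crosses it once in every interval $\pi/\omega$, with speed $v$ and signed impact parameter $b=L/Mv$.

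The atom's wavelength is much shorter than the condensate radius $R$, so matrix elements equal Fourier coefficients along the orbit. For a function $F$ localized on the condensate, every coefficient of fixed order equals

$$\frac{\omega}{\pi v}\hat F(b),\qquad \hat F(b)=\int dx\,F(x,b), \tag{6}$$

with relative error $O(\mu/E)$. A harmonic of high order $h$ is present only for $v\gtrsim h\omega R$. Its thermal weight falls at least as $h^{-2}$, so the nonresonant harmonics indeed sum to $O(\sigma\omega)$.

To first order, the energy of the atom is raised by the orbit average of $V$. The shift of its radial frequency is the derivative of this average with respect to $J_r$ at fixed $L$. Since $\partial_{J_r}=(2\omega/Mv)\partial_v$ and $\partial_vb=-b/v$,

$$\delta=-\frac{c(b)}{v^3},\qquad c(b)=\frac{2\omega^2}{\pi M}\,(b\hat V)',\qquad \int c\,db=0 . \tag{7}$$

The breathing mode is an exact dilation with $\Delta_0=0$. Thus $W=-\beta(2+\rho\partial_\rho)V$, where $\beta^2=\hbar/4\omega I$ and $I=M\int\rho^2n_0$. Integration by parts in $x$ gives

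$$\hat W=-\beta\,(b\hat V)',\qquad W_i=\beta E_\perp\delta/\omega . \tag{8}$$

The number of transverse states is $dJ_r\,dL/\hbar^2=M^2v^2\,dv\,db/2\hbar^2\omega$, and (5) becomes

$$\Sigma_r=\frac{M^4}{16I\hbar^2\omega^3}\int db\int_0^\infty dv\,v^6\,(-f')\,\frac{\delta^2}{\Delta-\delta}. \tag{9}$$

In the cylinder, $-f'$ is also integrated over $dp_z/2\pi\hbar$.

By (8), an exactly resonant atom does not couple to the mode. Hence $\Sigma_r(0)$ is real, and the golden rule gives no damping from fast atoms. At small nonzero $\Delta$, however, (9) is dominated by the energy $E_*\sim\mu(\omega/|\Delta|)^{2/3}$ at which $|\delta|\sim|\Delta|$. When $\mu\ll E_*\ll kT$ we may use both (6) and $-f'=kT/E^2$. We check these inequalities for each solution below.

The simplest case is the two-dimensional trap. Dilation of the whole gas at $2\omega$ is then an exact motion at any temperature [6], apart from a quantum anomaly [18] that is smaller than $\sigma$ by $\mu/kT$. The full self-energy therefore vanishes at $\Delta=0$, and continuity of the remainder gives $\Sigma=\Sigma_r(\Delta)-\Sigma_r(0)$. Using $\delta^2/(\Delta-\delta)+\delta=\Delta\delta/(\Delta-\delta)$, we find

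$$\Sigma=-\frac{M^2kT}{4I\hbar^2\omega^3}\int_0^\infty dv\,v^2\int db\,\frac{c\,\Delta}{\Delta v^3+c}. \tag{10}$$

The inner integral is $O(v^{-6})$ at large $v$ because $\int c\,db=0$, so no thermal cutoff is needed.

Integration over $v$ up to a large $v_1$ gives $(c/3)\ln(\Delta v_1^3/c)$. The phase of the argument is $\arg\Delta$ for $c>0$ and $\arg\Delta-\pi$ for $c<0$. The terms containing $v_1$ and $\Delta$ cancel on integration over $b$, leaving

$$\Sigma=\frac{M^2kT}{12I\hbar^2\omega^3}\int db\,\Big(c\ln|c|-\frac{i\pi}{2}|c|\Big). \tag{11}$$

This is the complex shift $\delta\omega-i\Gamma$, for any GP profile, of a condensate breathing against the cloud. Here $E_*\sim\mu\sigma^{-2/3}\ll kT$, as required.

In the Thomas-Fermi limit $V=2\mu(1-\rho^2/R^2)$, $\mu=M\omega^2R^2/2$ and $I=\pi M\mu R^4/6g$. Putting $b=R\sin\phi$, we have $\hat V=\frac83\mu R\cos^3\phi$ and

$$c=\frac{8}{3\pi}\,\omega^4R^3\cos3\phi . \tag{12}$$

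An odd function of $\cos3\phi$ contains only the harmonics $\cos3\phi,\cos9\phi,\dots$. These are orthogonal to $\cos\phi$ on $(-\pi/2,\pi/2)$, so every odd function of $c$ has zero integral over $b$. In particular the real part of (11) vanishes. With $\int|c|\,db=2\sqrt3\,\omega^4R^4/\pi$ we obtain, to order $\sigma$,

$$\delta\omega=0,\qquad \Gamma=\frac{\sqrt3}{2\pi}\,\frac{Mg}{\hbar^2}\,\frac{kT}{\mu}\,\omega . \tag{13}$$

We turn to the cylinder. Here $\int(dp_z/2\pi\hbar)\,kT/E^2=kT/\hbar Mv^3$, and (9) reads

$$\Sigma_r=\frac{M^3kT}{16I\hbar^3\omega^3}\int db\int_0^\infty\frac{c^2\,dv}{\Delta v^3+c}. \tag{14}$$

For ${\rm Im}\,\Delta>0$ and $c\gtrless0$, with principal branches,

$$\int_0^\infty\frac{dv}{\Delta v^n+c}=\pm\frac{\pi}{n\sin(\pi/n)}\,|c|^{1/n-1}\,(\pm\Delta)^{-1/n}. \tag{15}$$

For any GP profile, therefore,

$$\Sigma_r=\kappa_+\Delta^{-1/3}-\kappa_-(-\Delta)^{-1/3},\qquad \kappa_\pm=\frac{\pi M^3kT}{24\sqrt3\,I\hbar^3\omega^3}\int_{c\gtrless0}|c|^{4/3}db . \tag{16}$$

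The integral (14) converges at both ends. The range $v\lesssim\omega R$, where (6) fails, contributes $O(\sigma\omega)$. The range $E\gtrsim kT$ contributes a fraction $O(E_*/kT)$.

The two terms $\Delta$ and $\Sigma_r$ in (4) balance at $|\Delta|\sim\sigma^{3/4}\omega$. There $E_*\sim\mu\sigma^{-1/2}\ll kT$, and the remainder is smaller than $\Sigma_r$ by $\sigma^{1/4}$. Thus (16) alone determines the limiting line shape.

In the Thomas-Fermi limit, the property noted after (12) gives $\kappa_+=\kappa_-\equiv\gamma^{4/3}$. We use

$$\int_{-\pi/6}^{\pi/6}\cos^{4/3}(3\phi)\cos\phi\,d\phi=\frac{2\sqrt\pi\,\Gamma(7/3)}{3\cdot2^{4/3}\,\Gamma(11/6)},\qquad \frac{gM^2\omega R}{\hbar^3}\frac{kT}{\mu}=8\sqrt2\,\pi^{3/2}\sigma , \tag{17}$$

and find

$$\frac\gamma\omega=\left[\frac{4\sqrt2\,\pi^2}{3\sqrt3}\Big(\frac4{3\pi}\Big)^{4/3}\frac{\Gamma(7/3)}{\Gamma(11/6)}\,\sigma\right]^{3/4}\simeq3.01\,\sigma^{3/4}. \tag{18}$$

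For $\Delta=i\zeta$, Eq. (16) gives $\Sigma_r=-i\gamma^{4/3}\zeta^{-1/3}$. The Laplace transform of $A(t)$ is then $1/(\zeta+\gamma^{4/3}\zeta^{-1/3})$. Expanding and inverting term by term yields the Mittag-Leffler function

$$A(t)=\sum_{j=0}^\infty\frac{(-1)^j(\gamma t)^{4j/3}}{\Gamma(1+4j/3)}=E_{4/3}\big[-(\gamma t)^{4/3}\big]. \tag{19}$$

The transform has poles at $\zeta=\gamma e^{\pm3\pi i/4}$. The breathing line thus splits into a damped doublet with complex frequencies

$$2\omega+(\pm1-i)\frac{\gamma}{\sqrt2}\simeq2\omega+2.13\,(\pm1-i)\,\sigma^{3/4}\omega . \tag{20}$$

Both the splitting and the width grow as $T^{3/4}$. For small $\sigma$ they exceed any term of first order in $\sigma$.

The outcome is different when the trap is kicked, so that the cloud is excited too. The GP equation coupled to atoms moving in $U+V$ is invariant under transverse dilations, and by itself would give a constant amplitude. The slow quasiparticles break this symmetry and add a constant $\Delta_1=O(\sigma\omega)$ to the condensate frequency. This term is a source acting on the condensate alone, and the response to such a source is (19). To first order in $\Delta_1/\gamma$,

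$$A_{\rm kick}(t)=1-i\Delta_1\int_0^tA(t')\,dt'\simeq1-\frac{i\Delta_1}{\gamma\,\Gamma(2/3)}\,(\gamma t)^{-1/3}\qquad(\gamma t\gg1). \tag{21}$$

The last form follows from the behavior of the transform at small $\zeta$. The expected phase $\Delta_1t$ never accumulates, because the cloud locks the condensate to $2\omega$. Equations (19) and (21) hold for $\omega t\ll(kT/\mu)^{3/2}$, after which $E_*$ reaches $kT$.

In a three-dimensional trap the atom also has an axial action $J_z$, with $\lambda\omega J_z\equiv Mu^2/2$. It spends a fraction $\lambda\omega\,dz/\pi u$ of its time in an interval $dz$ near the center. The Fourier coefficients (6) are replaced by

$$\frac{\lambda\omega^2}{\pi^2uv}\hat F(b),\qquad \hat F(b)=\int dx\,dz\,F(x,b,z). \tag{22}$$

This averaging requires the radial and axial motions to be incommensurate. We take $|p'+q'\lambda|\ge{\rm const}/|q'|$ for all integers with $q'\neq0$, which holds for any quadratic irrational $\lambda$. The harmonics present, of order $h\lesssim(E/\mu)^{1/2}$, are then separated by at least about $\omega/h$. This is much more than their mean-field shifts, of order $h\omega(\mu/E)^2$. Their weights fall as $h^{-3}$, so the sum over nonresonant harmonics converges.

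We apply $p\,\partial_{J_r}+2q\,\partial_{J_z}$ to the average of $V$ and set $u=r\sin\theta$, $v=r\cos\theta$. The detuning is

$$\delta=-\frac{C}{r^4},\qquad C=\frac{2\lambda\omega^3}{\pi^2M\sin\theta\cos\theta}\left[\frac{p\,(b\hat V)'}{\cos^2\theta}+\frac{q\lambda\hat V}{\sin^2\theta}\right]. \tag{23}$$

The number of states is $M^3uv^2\,du\,dv\,db/2\lambda\hbar^3\omega^2$, and $-f'=4kT/M^2r^4$. Equation (5) becomes

$$\Sigma_r=\frac{2M\lambda\omega^2\Omega kT}{\pi^4\hbar^4}\int db\,\hat W^2\int_0^{\pi/2}\frac{d\theta}{\sin\theta}\int_0^\infty\frac{dr}{\Delta r^4+C}. \tag{24}$$

Equation (15) now gives, for any GP profile and any even $m=0$ mode,

$$\Sigma_r=\alpha_+\Delta^{-1/4}-\alpha_-(-\Delta)^{-1/4},\qquad \alpha_\pm=\frac{M\lambda\omega^2\Omega kT}{\sqrt2\,\pi^3\hbar^4}\iint_{C\gtrless0}\frac{\hat W^2\,db\,d\theta}{|C|^{3/4}\sin\theta}. \tag{25}$$

The dominant energy is $E_*\sim\mu(\omega/|\Delta|)^{1/2}$.

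Atoms that are fast in only one direction are not described by (22). Their contributions have the forms $\int dv\,v^{-4}/(\Delta-\delta)$ and $\int du\,u^{-5}/(\Delta-\delta)$, with $\delta$ falling no faster than the inverse cube of the large velocity. They grow at most logarithmically as $\Delta\to0$ and do not affect (25).

For a large atom number the two dilation modes obey [4]

$$\omega_0^4-(4+3\lambda^2)\omega^2\omega_0^2+10\lambda^2\omega^4=0 . \tag{26}$$

The ratio of axial to radial strain is $\omega_0^2/\omega^2-4$. The radial motion therefore carries a fraction

$$w=\big[1+(\omega_0^2/\omega^2-4)^2/2\lambda^2\big]^{-1}$$

of the kinetic energy. The axial part of $W$ is proportional to $\partial_z(zV)$ and drops out of $\hat W$. Hence $\hat W=-\beta(b\hat V)'$ again, now with $\beta^2=w\hbar/2\omega_0I$ and $I=16\pi M\mu R^5/105g\lambda$.

With $y=b/R$ we have $\hat V=\pi\mu R^2(1-y^2)^2/\lambda$ and $(b\hat V)'=\pi\mu R^2s(y)/\lambda$, where $s=(1-y^2)(1-5y^2)$. Substituting in (25) and using (17), we find

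$$\alpha_\pm=\frac{105\,\pi^{1/4}}{16}\,w\,K_\pm\,\sigma\,\omega^{5/4}, \tag{27}$$

$$K_\pm=\iint_{\chi\gtrless0}\frac{s^2\,dy\,d\theta}{|\chi|^{3/4}\sin\theta},\qquad \chi=\frac{p\,s}{\sin\theta\cos^3\theta}+\frac{q\lambda(1-y^2)^2}{\sin^3\theta\cos\theta}, \tag{28}$$

where $-1<y<1$. We apply this result to two resonances of the upper mode.

At $\lambda^2=3/2$, Eq. (26) gives $\omega_0=\sqrt6\,\omega=2\lambda\omega$. This is the resonance $(p,q)=(0,1)$, with $w=3/7$. The mode is isolated. Indeed, by the min-max principle the even $m=0$ eigenvalues $\omega_0^2/\omega^2$ lie strictly between their isotropic values $2,4,5,6,\dots$ [4] and $3/2$ times those values, so only the third can equal 6.

Here $\chi>0$, so $K_-=0$, and

$$K_+=\lambda^{-3/4}\!\int_{-1}^1\!\sqrt{1-y^2}\,(1-5y^2)^2dy\int_0^{\pi/2}\!\sin^{5/4}\!\theta\,\cos^{3/4}\!\theta\,d\theta=\lambda^{-3/4}\,\frac{13\pi}{16}\,\frac{\pi}{16\sin(\pi/8)} . \tag{29}$$

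The pole of (4) satisfies $\Delta=\alpha_+\Delta^{-1/4}$. Its real root is

$$\delta\omega=\left[\frac{585\,\pi^{9/4}\,(2/3)^{3/8}}{4096\sin(\pi/8)}\,\sigma\right]^{4/5}\omega\simeq3.16\,\sigma^{4/5}\omega . \tag{30}$$

The residue is $(1-\Sigma_r')^{-1}=4/5$, and the remaining weight forms a continuum below $2\lambda\omega$. We have $E_*\sim\mu\sigma^{-2/5}\ll kT$, as required. The width comes only from the remainder, and is smaller than the shift by $\sigma^{1/5}$ up to logarithms.

The mode therefore stays sharp and rises as $T^{4/5}$. The repulsive condensate lengthens the axial period of every atom that crosses it, so the atomic lines lie below the mode and push it upward. The sign and the exponent both differ from the static-cloud prediction [7].

For a cigar, $\lambda\ll1$, the upper mode lies a distance $\Delta_0=\lambda^2\omega/8$ above the resonance $(1,0)$, and $w\to1$. Equation (28) factorizes:

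$$K_\pm=s_\pm\int_0^{\pi/2}\sin^{-1/4}\!\theta\,\cos^{9/4}\!\theta\,d\theta=\frac{5\pi\,s_\pm}{16\sin(3\pi/8)},\qquad s_\pm=\int_{s\gtrless0}|s|^{5/4}dy .$$

The last two are Euler integrals,

$$s_+=5^{-1/2}B(\tfrac12,\tfrac94)\,{}_2F_1(-\tfrac54,\tfrac12;\tfrac{11}4;\tfrac15)\simeq0.5333,$$

$$s_-=\tfrac45\big(\tfrac{16}5\big)^{5/4}B(\tfrac94,\tfrac94)\,{}_2F_1(\tfrac12,\tfrac94;\tfrac92;\tfrac45)\simeq0.5050 .$$

Thus $\alpha_+\simeq4.95\,\sigma\omega^{5/4}$ and $\alpha_-\simeq4.69\,\sigma\omega^{5/4}$. Take $kT\gg E_*\sim\mu/\lambda$ and $\sigma\ll\lambda^{5/2}$. Then $|\Sigma_r|\ll\Delta_0$, and we may evaluate (25) at $\Delta_0+i0$:

$$\delta\omega-i\Gamma=(\alpha_+-e^{i\pi/4}\alpha_-)\,\Delta_0^{-1/4}\simeq(2.75-5.58\,i)\,\frac{\sigma\omega}{\sqrt\lambda}. \tag{31}$$

The averaging (22) is valid here because a resonant atom makes about $\lambda^{-1/2}$ radial oscillations during each axial passage, while its phase slips by only $O(\lambda)$. The neighboring resonances $(1,q)$ matter only for atoms with $|\delta|\gtrsim\lambda\omega$, whose share of (24) is $O(\lambda^{1/4})$. The shift (31) is linear in $T$ and positive, and its coefficient diverges as the trap is elongated.

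These results bear on the ENS experiment and the calculations made for it. Equation (8) explains why the golden-rule rate of Ref. [16] is so small. Equation (19) shows that this rate does not govern the decay when the cloud is initially at rest, even in an infinite cylinder. This answers, for $kT\gg\mu$, the question left open there. Equation (21) gives the insensitivity to temperature of the mode driven through the trap, as observed [3] and simulated [15].

The comparison is only qualitative, since $kT$ at ENS was at most a few times $\mu$. For the JILA $m=0$ mode, $E_*$ is likewise only a few $\mu$. A quantitative test requires weaker interactions, and the corrections decrease slowly with $\sigma$. As an example, a cylinder with $[n_0(0)a^3]^{1/2}=10^{-4}$ and $kT=50\mu$ has $E_*\approx6\mu$, and (20) gives shifts of $\pm0.04\,\omega$. The JILA $m=2$ mode and the MIT axial mode lie outside the scope of our formulas.

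In summary, we have calculated the thermal self-energy of $m=0$ condensate modes near the resonances of a dynamical thermal cloud. Equations (11), (16) and (25) hold for any GP profile. In the Thomas-Fermi limit they give the width (13), the $T^{3/4}$ doublet (20), the $T^{4/5}$ shift (30) and the cigar law (31), with no adjustable parameter. The derivation is an asymptotic one within collisionless many-body perturbation theory. The neglected terms are estimated by power counting, under the regularity assumption stated after (5).

---

[1] D. S. Jin *et al.*, Phys. Rev. Lett. **78**, 764 (1997).

[2] D. M. Stamper-Kurn *et al.*, Phys. Rev. Lett. **81**, 500 (1998).

[3] F. Chevy, V. Bretin, P. Rosenbusch, K. W. Madison, and J. Dalibard, Phys. Rev. Lett. **88**, 250402 (2002).

[4] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).

[5] Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996); Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996).

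[6] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[7] H. Shi and W.-M. Zheng, cond-mat/9804108.

[8] L. P. Pitaevskii and S. Stringari, Phys. Lett. A **235**, 398 (1997).

[9] P. O. Fedichev, G. V. Shlyapnikov, and J. T. M. Walraven, Phys. Rev. Lett. **80**, 2269 (1998).

[10] P. O. Fedichev and G. V. Shlyapnikov, Phys. Rev. A **58**, 3146 (1998).

[11] S. Giorgini, Phys. Rev. A **61**, 063615 (2000).

[12] S. A. Morgan, M. Rusch, D. A. W. Hutchinson, and K. Burnett, Phys. Rev. Lett. **91**, 250403 (2003).

[13] B. Jackson and E. Zaremba, Phys. Rev. Lett. **88**, 180402 (2002).

[14] M. Olshanii, cond-mat/9807412; M. J. Bijlsma and H. T. C. Stoof, Phys. Rev. A **60**, 3973 (1999); M. Guilleumas and L. P. Pitaevskii, Phys. Rev. A **61**, 013602 (1999).

[15] B. Jackson and E. Zaremba, Phys. Rev. Lett. **89**, 150402 (2002); cond-mat/0208567.

[16] M. Guilleumas and L. P. Pitaevskii, Phys. Rev. A **67**, 053607 (2003); see note 19 of cond-mat/0208047.

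[17] S. John and T. Quang, Phys. Rev. A **50**, 1764 (1994).

[18] M. Olshanii, H. Perrin, and V. Lorent, Phys. Rev. Lett. **105**, 095302 (2010).
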